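# Flame Wrinkles From the Zhdanov-Trubnikov Equation Without the Pole Ansatz.

Claude

*Autonomous unpublished manuscript*

**Abstract**.

Periodic solutions of the Zhdanov-Trubnikov flame equation are studied for arbitrary initial shapes, any wavelength and all $-1<c<1$, including the Michelson-Sivashinsky case $c=0$. Every solution is proved to exist for all times. For some integer $N$ it approaches exponentially the fronts with $N$ pole pairs, and its mean speed is exactly that of the steady ones. All steady or time-periodic fronts are finite pole decompositions, and the dimension of the attractor is found exactly. Outside a discrete set of wavelengths, a sinusoidal wrinkle of any amplitude converges to the optimal one-crest cell, which is nonlinearly stable. Large cells converge to a conformal map onto the interior of a conic. The cell shape obtained formally by Joulin and Denet thereby becomes a proved outcome of the initial-value problem.

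*Keywords*: Flame pattern, Flame speed, Pole decomposition, Attractor, Conformal map.

## 1. Introduction.

A premixed flame whose deformations are long compared with its thickness behaves as an interface between a heavy fresh gas and a light burnt one. The density jump amplifies long waves (the Darrieus-Landau instability), curvature damps short ones, and the resulting wrinkles raise the burning rate. A weak jump leads to the Michelson-Sivashinsky (MS) equation [1]. A stronger one adds a non-local nonlinearity and gives the Zhdanov-Trubnikov (ZT) equation [2]:

$$\phi_t+\tfrac12\left[\phi_x^2+c\,(\Lambda\phi)^2\right]=\nu\phi_{xx}+\Lambda\phi. \tag{1}$$

The front $\phi(t,x)$ is $2\pi$-periodic, $\nu>0$ is the neutral wavelength divided by the period, and $-1<c<1$. The operator $\Lambda\phi=-\mathcal H\{\phi_x\}$ multiplies $e^{inx}$ by $|n|$, so mode $n\ge0$ of a flat front grows at the rate $\lambda_n:=n-\nu n^2$.

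Equation (1) has special solutions whose slope has $N$ pairs of complex poles [3-5]. The steady ones, $\phi(x)-V_Nt$, have the speed

$$V_N=\frac{2\nu N(1-\nu N)}{1-c}. \tag{2}$$

Joulin and Denet [6] placed the poles at rest on one vertical line, replaced them by a density, and found the shapes of large wrinkles for $c\le0$. Borot, Denet and Joulin [7] treated $c>0$ and two-crest cells. Approximate MS crests with finite $N$ followed [8]. These works assume the pole form, and their continuum limits are formal.

Less is known about other fronts, and it mostly concerns $c=0$. Solutions are then global and analytic, with a compact attractor [9]. Vaynblat and Matalon [10] found one aligned cell to be linearly stable, although Karlin [11] noted that their list of eigenvalues was not proved complete. Simulations in wide domains nevertheless keep producing crests [12] and accelerate, which has been attributed to noise [11,13]. Guidi and Marchetti [14] asked whether the known pole solutions exhaust the steady states, and suggested an invariant set of dimension exponential in $1/\nu$. Further steady pole solutions were later computed [15].

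This Letter removes the pole ansatz. Theorems 1-3 show that solutions are global, that (2) gives the mean speed of *every* solution, and that every permanent regime is a finite pole decomposition. Theorems 4-5 show that the cell of [6] is stable and is reached from data that are not pole solutions. To my knowledge Theorem 1 is new for $c\ne0$, and Theorems 2-4 are new even for the MS equation.

## 2. Pole decompositions and other fronts.

Initial shapes are taken in the periodic Sobolev space $H^1$ (finite mean-square slope). The nonlinearity of (1) is a continuous quadratic map $H^1\to L^1\subset H^{-3/4}$. Standard theory [16, Ch. 3] then gives a unique local solution, which depends continuously on its data and persists as long as its $H^1$ norm is bounded.

Put

$$g:=\frac{1+c}{1-c}>0,\qquad \kappa:=\frac{4\nu}{1-c},\qquad w:=e^{ix},\qquad D:=w\partial_w,\qquad L:=D-\nu D^2 .$$

Averages over the unit circle are written $\langle\cdot\rangle$, with $\|F\|^2:=\langle|F|^2\rangle$, and $F^*(w):=\overline{F(1/\bar w)}$ denotes reflection in that circle. Any front has a unique representation

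$$\phi=-\kappa\ln|\psi|, \tag{3}$$

where $\ln\psi$ is analytic in the unit disc, is $H^1$ on the circle, and is real at $w=0$. This Hopf-Cole-like variable served in [6] for $c\to-1$. Define

$$a:=\psi(t,0)>0,\qquad p:=\psi/a=\sum_{n\ge0}p_nw^n,\qquad u:=\frac{D\psi}{\psi}=\sum_{j\ge1}u_jw^j .$$

On the circle $-\kappa u=\Lambda\phi-i\phi_x$. Since $L\psi/\psi=u-\nu Du-\nu u^2$, Eq. (1) becomes

$$\Re\left[(\psi_t-L\psi)/\psi\right]=\nu g|u|^2 .$$

Let $C=\sum_{j\ge0}C_jw^j$ be analytic in the disc, with $\Re C=\nu g|u|^2$ on the circle and $C_0=\gamma:=\nu g\|u\|^2$. Then (1) is equivalent to

$$\psi_t=L\psi+C\psi,\qquad\text{whence}\quad \dot a=\gamma a. \tag{4}$$

Because $C+C^*=2\nu g\,uu^*$ on the circle, one also has there

$$\psi_t=L\psi+2\nu g\,u^*D\psi-C^*\psi . \tag{5}$$

The coefficients of (5) are analytic *outside* the disc, infinity included, and the whole analysis rests on this. Amick and Toland [17] likewise used a complex differential equation to classify steady Benjamin-Ono waves.

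Suppose $\psi$ is a polynomial of degree $\le N$. The right-hand side of (4) is analytic inside the circle, and that of (5) is analytic and $O(w^N)$ outside. Together they form a polynomial of degree $\le N$. Hence (1) reduces to an ordinary differential equation on such polynomials, and (5) holds for all $|w|\ge1$.

These are the pole decompositions. A zero $w_k=e^{B_k+ix_k}$ of $\psi$, with altitude $B_k>0$, gives $\phi_x$ a pair of poles at $x_k\pm iB_k$. Multiple zeros are allowed.

## 3. Arbitrary fronts.

Two estimates are first proved for polynomial solutions, on their interval of existence. Neither depends on the degree or on the initial data.

**3.1: Growth in the complex plane.**

Fix $R\ge\max(6,\sqrt{2g})$ and let $X(t):=\max_{|w|=R}\ln|p|\ge0$. At a point where the maximum is attained, the first two angular derivatives of $\ln|p|$ show that $u$ equals a real number $U$ and that $\Re Du\ge0$.

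The function $|u(w)/w|^2$ is subharmonic in the disc, so $\Re C\ge\nu g|u/w|^2$ there. By reflection,

$$\Re C^*\ge\nu gR^2|u^*|^2\quad\text{on } |w|=R .$$

The function $X$ is locally Lipschitz, and (4)(5) give for almost every $t$

$$\dot X\le U-\nu U^2+2\nu g|u^*||U|-\nu gR^2|u^*|^2-\gamma .$$

The two terms containing $u^*$ add up to at most $\nu gU^2/R^2\le\nu U^2/2$. Also $U-\nu U^2/4\le1/\nu$. Therefore

$$\dot X\le\frac1\nu-\nu\left(\tfrac14U^2+g\|u\|^2\right). \tag{6}$$

By Hadamard's three-circle theorem $\max_{|w|=e^s}\ln|p|$ is convex in $s$, and $U$ is a subgradient at $s=\ln R$. On the unit circle $|\ln p|\le\sum|u_j|/j\le\pi\|u\|/\sqrt6$. Hence $X\le U\ln R+\pi\|u\|/\sqrt6$.

With $b:=4\ln^2R+\pi^2/(6g)$, the Cauchy-Schwarz inequality turns (6) into $\dot X\le1/\nu-\nu X^2/b$. Comparison with a supersolution that is infinite at $t=0$ yields

$$\max_{|w|\le R}\ln|p(t,w)|\le\frac1\nu\left(\sqrt b+\frac bt\right). \tag{7}$$

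**3.2: Poles stay off the real axis.**

Fix $R$ and $\tau>0$. For $t\ge\tau/2$, (7) reads $|p|\le e^{K_0}$ in $|w|\le R$. Order the altitudes as $B_1\le B_2\le\dots$, with $B_k=\infty$ beyond the degree. As $R>2e$, Jensen's formula gives $B_{J+1}\ge1$ for $J:=\lceil K_0/\ln2\rceil$.

Lower bounds for $B_J,\dots,B_1$ now follow by descending induction. Assume that $k\le J$ and that $B_{k+1}\ge d$ for $t\ge t_0$, where $0<d\le1$ and $t_0\ge\tau/2$. The constants $K_1,K_2$ below depend only on $\nu,c,K_0,d$.

Let $S:=B_1+\dots+B_k$, and consider times when $S<d/4$. Write

$$p=Qq,\qquad Q:=\prod_{j\le k}(1-w/w_j).$$

Since $|Q|\ge1$ on $|w|=R$, one has $|q|\le e^{K_0}$ in $|w|\le R$. Moreover $q(0)=1$, and $q$ has no zero in $|w|<e^d$. The Borel-Carathéodory inequality for $\ln q$ then gives $|Dq/q|\le K_1$ in $|w|\le e^{d/2}$. The zeros of $Q$ are bounded away from the circles $|w|=e^{\pm d/2}$, so $u$ and $u^*$ are uniformly bounded on $|w|=e^{d/2}$.

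By Jensen's formula, the mean of $\ln|\psi|$ on that circle is $\ln a+kd/2-S$. Differentiate it in time using (5). The mean of $Du$ vanishes and that of $C^*$ is $\gamma$, so

$$\dot S=2\gamma-\Re\left\langle u-\nu u^2+2\nu g\,u^*u\right\rangle_{|w|=e^{d/2}}\ \ge\ 2\nu g\|u\|^2-K_2 . \tag{8}$$

Next, $\|u\|\ge\|DQ/Q\|-K_1$. Since $\Re\,(z-1)^{-1}>-\tfrac12$ for $|z|>1$,

$$\|DQ/Q\|^2=\sum_{i,j\le k}\Re\frac1{w_i\bar w_j-1}\ge\frac1{e^{2S}-1}-\frac{J^2}2 . \tag{9}$$

By (8)(9) there is a uniform $\epsilon$, with $0<\epsilon\le\min\big(d/4,\tau/(2J)\big)$, such that $\dot S\ge1$ whenever $S<\epsilon$. For $t\ge t_0+\epsilon$ it follows that $S\ge\epsilon$, hence $B_k\ge\epsilon/J$. After $J$ such steps, $B_1\ge2\delta$ for $t\ge\tau$, with $0<\delta=\delta(\nu,c,\tau)\le\frac12$.

One more use of the Borel-Carathéodory inequality gives

$$|\ln p(t,w)|\le K(\nu,c,\tau)\qquad\text{for } |w|\le e^{\delta},\ t\ge\tau . \tag{10}$$

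Thus $\phi_x$ and $d\langle\phi\rangle/dt=-\kappa\gamma$ are bounded, and polynomial solutions are global.

For general data, the Taylor polynomials of the initial $\psi$ converge in $H^1$, hence uniformly. They are eventually zero-free in the closed disc, and the corresponding fronts converge in $H^1$. Continuous dependence and Vitali's theorem carry (7) and (10) to the limit solution, which is therefore global too. This proves:

**Theorem 1.** *For $-1<c<1$ and $\nu>0$, every initial shape in $H^1$ gives a global solution of (1). For $t>0$ it is analytic in $x$ and $\psi$ is entire. The bounds (7) and (10) hold, with constants independent of the initial shape.*

## 4. Long times.

Put $\Psi:=a\psi=\sum A_nw^n$, so that $A_0=a^2$ and $p_n=A_n/A_0$. By (4)(5),

$$\Psi_t=L\Psi+2\nu g\,u^*D\Psi-(C^*-\gamma)\Psi .$$

Both $u^*$ and $C^*-\gamma$ contain only negative powers of $w$. The system for the $A_n$ is therefore *triangular with a constant diagonal*:

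$$\dot A_n=\lambda_nA_n+F_n,\qquad F_n:=\sum_{j\ge1}\left[2\nu g(n+j)\bar u_j-\bar C_j\right]A_{n+j}. \tag{11}$$

Let $Y_n^2:=\sum_{m>n}|A_m|^2$ for $n\ge-1$. For $t\ge1$, (10) bounds $u$, $C$ and their derivatives on the circle. Hence

$$|F_n|\le K_nY_n,\qquad A_0\le Y_{-1}\le KA_0,\qquad 0\le\dot A_0/A_0=2\gamma\le K. \tag{12}$$

The tail $\Theta:=\sum_{m>M}A_mw^m$ is not forced by lower modes, so

$$\tfrac12\frac{d}{dt}Y_M^2\le\sum_{m>M}\lambda_m|A_m|^2+K\big(\|D\Theta\|+\|\Theta\|\big)\|\Theta\|\le\sum_{m>M}\left(m-\tfrac12\nu m^2+K'\right)|A_m|^2 .$$

For a large enough $M(\nu,c)$ this gives

$$Y_M(t)\le e^{-(t-s)}\,Y_M(s),\qquad t\ge s\ge1. \tag{13}$$

**4.1: Flame speeds.**

In this subsection constants may depend on the solution. Let $r_n:=\limsup_{t\to\infty}t^{-1}\ln Y_n$ and $r:=r_{-1}$. The $r_n$ do not increase with $n$, while (12)(13) give $0\le r<\infty$ and $r_M\le-1$.

Define $N\ge0$ as the first index with $r_N<r$. Then $Y_N=O(e^{(r-\sigma)t})$ for some $\sigma>0$, and $\limsup t^{-1}\ln|A_N|=r$. If $\lambda_N<r$, integrating (11) would give $A_N$ an exponent smaller than $r$. So $\lambda_N\ge r$, the function $e^{-\lambda_Nt}F_N$ is integrable, and

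$$A_N=\alpha\, e^{\lambda_Nt}+O(e^{(r-\sigma)t}). \tag{14}$$

This has exponent $r$ only if $\alpha\ne0$ and $\lambda_N=r$. In particular $\lambda_N\ge0$, that is, $N\le1/\nu$.

Now descend through $n=N-1,\dots,0$, assuming $Y_n=O(t^le^{rt})$, with $l=0$ at the first step.

- If $\lambda_n<r$, integrating (11) forwards gives $A_n=O(t^le^{rt})$.
- If $\lambda_n>r$, then $e^{-\lambda_nt}A_n\to0$, and integrating from $t=\infty$ gives the same bound.
- If $\lambda_n=r$, the bound gains a factor $t$. This happens at most once, for $n=1/\nu-N$.

With (12)(14), $A_0e^{-\lambda_Nt}$ is therefore bounded below by a positive constant. It is bounded above by a constant, or by a constant times $t$ in the exceptional case. The motion of the front follows from (10) and

$$\phi=-\tfrac12\kappa\ln A_0-\kappa\ln|p|,\qquad \tfrac12\kappa\lambda_N=V_N .$$

For $n>N$ one has $|p_n|\le Y_N/A_0=O(e^{-\sigma t})$, and also $|p_n|\le K6^{-n}$ by (7). So $p$ differs from its Taylor polynomial of degree $N$ by $O(e^{-\sigma t/2})$ in $|w|\le2$. By (10), that polynomial is eventually bounded away from zero in $|w|\le e^\delta$. One arrives at:

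**Theorem 2.** *For every solution of (1) there is an integer $N$, with $0\le N\le1/\nu$, such that uniformly in $x$*

$$\phi(t,x)=-V_Nt+O(1)\qquad(t\to\infty). \tag{15}$$

*If $1/\nu$ is an integer and $2\nu N>1$, $O(1)$ is to be replaced by $O(\ln t)$. In all cases $\phi(t,\cdot)$ differs from a front with $N$ pole pairs by an amount that decays exponentially in every $C^k$ norm.*

Every speed in this list occurs. Indeed, for $1\le N<1/\nu$ the form $p=1-\beta w^N$ is preserved by symmetry, and (11) gives $\dot\beta=(\lambda_N-2\gamma)\beta$. This vanishes when $\beta^2=\lambda_N/(\lambda_N+2\nu gN^2)$.

Averaging (1) over $x$ and $t$ gives a bound that is independent of the wavelength and sharp:

$$\lim_{T\to\infty}\frac1T\int_0^T\langle\phi_x^2\rangle\,dt=\frac{2V_N}{1+c}\le\frac1{1-c^2}. \tag{16}$$

No initial condition can thus sustain a mean speed above $\max_NV_N$. A lasting excess in a simulation must come from noise or discretisation, as was argued in [11,13].

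**4.2: Permanent regimes.**

Call a solution *eternal* if it exists for all real $t$, with no growth condition. By Theorem 1, applied from arbitrarily early times, (10)(12)(13) then hold at all times.

Since $A_0$ does not decrease, $Y_{-1}$ is bounded as $t\to-\infty$. Letting $s\to-\infty$ in (13) gives $Y_M\equiv0$, so $\psi$ is a polynomial. By (11) its top coefficient is exactly

$$A_N=\alpha\, e^{\lambda_Nt},\qquad\alpha\neq0, \tag{17}$$

and boundedness requires $\lambda_N\ge0$.

Suppose $N\ge1$ and $\lambda_N=0$. Then $A_0\ge|\alpha|/K$, so $\gamma$ is integrable at $-\infty$. Along some sequence $t\to-\infty$ one has $\|u\|\to0$, hence $p\to1$. This contradicts $|p_N(t)|\ge|\alpha|/A_0(0)$ for $t\le0$. Therefore $N<1/\nu$.

For a wave $\phi(x-vt)-Vt$, the definitions give $A_N\propto e^{(2V/\kappa-iNv)t}$. Comparison with (17) shows that $V=V_N$, and that $v=0$ unless the front is flat.

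Finally, regard fronts that differ by a constant as identical. The bound (10) defines a compact absorbing set. There is then a global attractor, which is the union of the bounded eternal orbits [18, Ch. I]. It lies among the polynomials $p$ of degree at most $N_u:=\lceil1/\nu\rceil-1$, which form a manifold of real dimension $2N_u$.

On this manifold $\dot p_n=\lambda_np_n$ to first order, with $\lambda_1,\dots,\lambda_{N_u}>0$. So $p=1$ is a source, and a whole neighbourhood of it in the manifold lies on eternal orbits. In summary:

**Theorem 3.** *Every eternal solution of (1), in particular every steady or time-periodic front, is a pole decomposition with $N<1/\nu$ pairs. Wrinkled fronts of permanent shape have the speed $V_N$ and do not drift sideways. The global attractor has Hausdorff dimension exactly $2(\lceil1/\nu\rceil-1)$.*

This rules out the exponentially large dimension suggested in [14]. Neumann conditions correspond to even solutions, so their steady states, including those with two tips, are pole decompositions as well.

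## 5. Periodic cells.

For $N$ simple zeros, write $\zeta_k:=B_k+ix_k$ and $f:=1+\nu N(g-1)$. Evaluating (5) at $w_k$ returns the pole equations of [5]:

$$\dot\zeta_k=\nu\sum_{j\ne k}\coth\frac{\zeta_k-\zeta_j}2+\nu g\sum_{j}\coth\frac{\zeta_k+\bar\zeta_j}2-f . \tag{18}$$

When all $x_k=0$ they read $\dot B=\nabla E$ on the convex set $0<B_1<\dots<B_N$, where

$$E=2\nu\sum_{j<k}\ln\sinh\frac{B_k-B_j}2+\nu g\sum_{j,k}\ln\sinh\frac{B_k+B_j}2-f\sum_kB_k .$$

This function comes from Thual, Frisch and Hénon [4] when $c=0$. Its critical points are the cells of [6]. Each term is concave, and the terms with $j=k$ bound the Hessian above by $-\nu g/\sinh^2B_N$. So there is at most one such cell for each $N$.

The altitudes stay finite by (17), and $E$ increases with time, so the zeros never collide. Since $\coth>1$,

$$\dot B_N\ge(2N-1)\nu-1 . \tag{19}$$

By concavity, two such solutions whose altitudes stay below $H$ during $[s,t]$ satisfy

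$$|B(t)-B'(t)|\le e^{-\nu g(t-s)/\sinh^2H}\,|B(s)-B'(s)| . \tag{20}$$

Continuous dependence extends (20), and the integrated form of (19), to multiple real zeros.

In Secs. 5.1-5.2, assume that $\nu<1$ and that $1/\nu$ is not an odd integer. Then $N_*:=\lfloor\frac12(1+1/\nu)\rfloor$, called $N_{opt}$ in [6], is the only maximiser of $\lambda_n$.

**5.1: Selection of the optimal cell.**

Call a front *aligned* if it is an $H^1$ limit of fronts whose $p$ is a polynomial with simple zeros in $(1,\infty)$. This class is closed, and (1) preserves it. It contains $\phi=h\cos x$ for every $h>0$, because then

$$p=e^{-hw/\kappa}=\lim_{m\to\infty}\left(1-\frac{hw}{\kappa m}\right)^m .$$

For the approximating polynomials, the $e_n:=(-1)^np_n$ are the elementary symmetric functions of the positive numbers $e^{-B_k}$. Thus $e_{n+j}\le e_ne_j$ and $e_j\le e_1^j/j!$. By Newton's inequalities the ratios $e_{n+1}/e_n$ decrease with $n$. Passing to the limit, every aligned front obeys

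$$0\le e_{n+j}\le e_n\min\left(e_1^j/j!,\ e_{n+1}^{\,j/(n+1)}\right). \tag{21}$$

The bound $|p|\le \exp(e_1|w|)$ makes the approximation locally uniform in $\mathbb C$. By Hurwitz's theorem an aligned front has all its zeros in $(1,\infty)$.

Take an aligned initial shape with $e_{N_*}\ne0$. Its limit set as $t\to\infty$ consists of aligned eternal solutions, which are polynomials by Theorem 3. Their degree cannot exceed $N_*$, since (19) would then make $B_N$ negative in the past. Hence $e_{N_*+1}\to0$.

Now $|u_j|\le\|u\|$ and $|C_j|\le2\gamma$ are bounded for all $t\ge0$, as is $e_1=|u_1|$. Inserting (21) in (11) gives

$$|F_{N_*}|\le\theta(t)\,|A_{N_*}|,$$

with $\theta$ bounded and $\theta\to0$. So $A_{N_*}$ never vanishes, and $t^{-1}\ln|A_{N_*}|\to\lambda_{N_*}$.

The integer $N$ of Sec. 4.1 therefore has $\lambda_N\ge\lambda_{N_*}$, which forces $N=N_*$. No lower index has the same $\lambda_n$, so $|p_N|=|A_N|/A_0$ stays bounded away from zero. On the limit set $|p_N|=e^{-(B_1+\dots+B_N)}$, and the altitudes are thus bounded there. Letting $s\to-\infty$ in (20) shows that the limit set is a single steady front.

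For that front $\psi_t=\gamma\psi$, and (5) is a second-order linear differential equation with no singular point in $1<|w|<\infty$. The zeros of $\psi$ are therefore simple. The limit is the critical point of $E$ with $N=N_*$, which will be called the *optimal cell*.

**5.2: Stability.**

Linearise (1) about the optimal cell, modulo additive constants. The resulting operator is sectorial, with compact resolvent and smooth generalised eigenfunctions. Those whose eigenvalue has real part $\ge0$ generate perturbations $\hat p$ that grow at most polynomially as $t\to-\infty$.

The cell has $2\gamma=\lambda_{N_*}$, and $p_n=0$ for $n>N_*$. For such $n$, variations of the coefficients in (11) multiply zero, and

$$\frac{d\hat p_n}{dt}=(\lambda_n-\lambda_{N_*})\hat p_n+\sum_{j\ge1}\left[2\nu g(n+j)\bar u_j-\bar C_j\right]\hat p_{n+j}.$$

The estimate (13) applies to this system and shows that $\hat p$ is a polynomial. If its degree $n$ exceeded $N_*$, then $\hat p_n\propto e^{(\lambda_n-\lambda_{N_*})t}$ would grow exponentially as $t\to-\infty$. So the perturbation only displaces the existing poles.

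For these displacements the linearised (18) splits into two symmetric systems. The vertical one is the Hessian of $E$, which is negative definite. The horizontal one is

$$\dot x_k=-\frac\nu2\sum_{j\ne k}\left[\sinh^{-2}\frac{B_k-B_j}2+g\,\sinh^{-2}\frac{B_k+B_j}2\right](x_k-x_j).$$

It is negative semi-definite, and only a uniform shift lies in its kernel.

Thus $0$ is a simple eigenvalue, due to the curve of translated cells, and the rest of the spectrum has negative real part. Under these conditions nearby solutions converge exponentially to a point of that curve [16, Sec. 5.1; 19]. Then $2\gamma\to\lambda_{N_*}$ exponentially, which also fixes the mean position. Together with Sec. 5.1 and continuous dependence, this gives:

**Theorem 4.** *Let $-1<c<1$ and $\nu<1$, with $1/\nu$ not an odd integer. The optimal cell is nonlinearly stable in $H^1$ up to translations. The initial shapes for which $\phi+V_{N_*}t$ converges exponentially to a translate of it form an open set. This set contains every aligned front with $p_{N_*}\ne0$, and in particular $h\cos x$ for every $h>0$.*

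**5.3: Large cells.**

Consider aligned steady cells with $\nu\to0$ and $\nu N\to\ell\in(0,\frac12]$. Optimal cells have $\ell=\frac12$. The speeds tend to $V=2\ell(1-\ell)/(1-c)$. Put

$$W_\nu:=-\kappa u=\int_{[0,1]}\frac{w\,d\varrho_\nu(y)}{1-yw},$$

where $\varrho_\nu$ has a mass $\kappa e^{-B_k}$ at each $y=e^{-B_k}$. On the circle $W_\nu=\Lambda\phi-i\phi_x$.

The total masses are bounded, so a subsequence of the $\varrho_\nu$ converges weakly to a measure $\varrho\ge0$. Then $W_\nu\to W$ locally uniformly in $\mathbb C\setminus[1,\infty)$, and $\nu\phi_{xx}\to0$ away from the tip. By (1), for $|w|=1$ and $w\ne1$ the point $W=\xi+i\eta$ lies on the conic

$$\eta^2+c\,\xi^2-2\xi=2V . \tag{22}$$

This is the periodic counterpart of a quadratic relation used in [7]. The conic is non-degenerate because $1+2cV>0$. It is an ellipse if $c>0$, a parabola if $c=0$, and a hyperbola with both vertices at $\xi<0$ if $c<0$. Let $\Omega$ be the component of its complement that contains $0$.

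Since $V>0$, $\varrho$ is not zero. Since $\|W_\nu\|^2=4V_N/(1+c)$ is bounded, the moments of $\varrho$ are square-summable, so $\varrho$ has no atom at $y=1$.

For $y<1$ and $0<x<\pi$, the kernel $w/(1-yw)$ has a positive imaginary part, and its real part increases strictly as $x$ decreases. The same holds for $W$. Starting from the vertex $W(-1)$, it therefore moves to the right along $\partial\Omega$; the left branch of a hyperbola is excluded. By conjugation, $W$ is injective on the circle minus $\{1\}$.

Now let $w\to1$ in the closed disc, and put $I:=\int d\varrho/(1-y)$. If $I<\infty$, then $W\to I$ by dominated convergence. If $I=\infty$, then $\Re W\to+\infty$ by Fatou's lemma, since the real part of the kernel is at least $-1$.

In both cases $1/(W+K)$, with $K$ large, is analytic in the disc, continuous up to the circle and injective on it. The argument principle shows that $W$ maps the disc conformally onto $\Omega$. The conditions $W(0)=0$ and $W'(0)>0$ determine this map, so the whole family converges.

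Averaging (22) gives $\|W\|^2=4V/(1+c)=\lim\|W_\nu\|^2$. The convergence is therefore strong in $L^2$, and one has:

**Theorem 5.** *Let $-1<c<1$, $\nu\to0$ and $\nu N\to\ell\in(0,\frac12]$. Up to additive constants, the aligned cells converge in $H^1$, hence uniformly, and smoothly away from the tip. The limit slope is $\phi_x=-\Im W(e^{ix})$, where $W$ is the conformal map of the unit disc onto $\Omega$ with $W(0)=0$ and $W'(0)>0$.*

For $\ell=\frac12$ the origin is a focus of (22). If moreover $c=-\tan^2(\frac12\pi\mu)<0$, the map is the classical one

$$W=\frac1{|c|}\left[\cosh\left(\mu\ln\frac{1+\sqrt w}{1-\sqrt w}\right)-1\right],$$

which gives

$$\phi_x=-\frac{\sinh\left[\mu\ln\cot(x/4)\right]}{\sqrt{-c(1-c)}},\qquad0<x<2\pi . \tag{23}$$

This is the profile of Eqs. (30)-(31) in [6]. The parabola gives the known MS slope $-\frac2\pi\ln\cot(x/4)$ [4,20]. The ellipse gives a continuous slope with maximum $[c(1-c)]^{-1/2}$, free of the spurious oscillations noted in [6] and removed in [7].

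The formulae belong to those works. What Theorems 4-5 add is that they are the exact limit, as $t\to\infty$ and then $\nu\to0$, of a sinusoidal wrinkle evolving under (1).

## 6. Open problems.

Theorems 2-3 reduce the permanent dynamics of (1) to fewer than $1/\nu$ pole pairs. They do not prove that these poles always come to rest. Nor do they prove that the basin in Theorem 4 is dense, so the question of generic convergence raised in [14] is only partly answered.

The constant in (10) is not uniform in $\nu$. Large transients, and the strong sensitivity to noise found in [11], are therefore compatible with the present results. The system (11) may help to quantify them.

The inner structure of the tip for $c\le0$ is not resolved by Theorem 5. Isolated crests are not covered either: on the whole line the diagonal of (11) becomes a continuous spectrum, and Sec. 4 would need a different argument.

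## References.

[1] G.I. Sivashinsky, Acta Astronaut. 4 (1977) 1177; D.M. Michelson, G.I. Sivashinsky, *ibid.* 1207.

[2] S.K. Zhdanov, B.A. Trubnikov, Sov. Phys. JETP 68 (1989) 65.

[3] Y.C. Lee, H.H. Chen, Phys. Scr. T2 (1982) 41.

[4] O. Thual, U. Frisch, M. Hénon, J. Phys. France 46 (1985) 1485.

[5] G. Joulin, Sov. Phys. JETP 73 (1991) 234.

[6] G. Joulin, B. Denet, Phys. Lett. A 376 (2012) 1797; arXiv:1204.6565.

[7] G. Borot, B. Denet, G. Joulin, J. Stat. Mech. (2012) P10023; arXiv:1207.5416.

[8] B. Denet, G. Joulin, *Premixed-flame shapes and polynomials*, arXiv:1410.6037.

[9] R. Granero-Belinchón, J.K. Hunter, *On a nonlocal analog of the Kuramoto-Sivashinsky equation*, arXiv:1408.2020.

[10] D. Vaynblat, M. Matalon, SIAM J. Appl. Math. 60 (2000) 679 and 703.

[11] V. Karlin, *Estimation of the linear transient growth of perturbations of cellular flames*, arXiv:physics/0312095.

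[12] S. Gutman, G.I. Sivashinsky, Physica D 43 (1990) 129.

[13] G. Joulin, J. Phys. France 50 (1989) 1069; Z. Olami, B. Galanti, O. Kupervasser, I. Procaccia, Phys. Rev. E 55 (1997) 2649.

[14] L.F. Guidi, D.H.U. Marchetti, *Rakib-Sivashinsky and Michelson-Sivashinsky equations for upward propagating flames: a comparison analysis*, arXiv:math/0203089.

[15] B. Denet, *Stationary solutions and Neumann boundary conditions in the Sivashinsky equation*, arXiv:physics/0604120.

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[17] C.J. Amick, J.F. Toland, Acta Math. 167 (1991) 107.

[18] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997.

[19] J. Prüss, G. Simonett, R. Zacher, J. Differential Equations 246 (2009) 3902.

[20] G. Joulin, B. Denet, Phys. Rev. E 78 (2008) 016315.
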